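\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{The Removal Lemma for products of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\'al', Serra and Vena [J.\ Combin.\ Theory Ser.\ A 116 (2009), 971--978] proved the Removal Lemma for all finite groups, with bounds of tower type. We prove the quasi-polynomial bound $\delta\ge\eps^{O(\log(1/\eps))}$ for every direct product of non-abelian finite simple groups, and a polynomial bound when the factors are of Lie type in a fixed characteristic. For symmetric and alternating groups, we determine the optimal bound for all $n$ and $\eps$, up to a constant factor in the exponent. Its worst case is $\delta=\eps^{\Theta(\log\log(1/\eps))}$.
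\end{abstract}

\section{Introduction}

The Removal Lemma for graphs has an arithmetic counterpart, in which copies of a fixed graph are replaced with solutions of an equation
\begin{equation}\label{eq:main}
x_1x_2\cdots x_m=g,\qquad x_i\in A_i,
\end{equation}
where $A_1,\ldots,A_m$ are subsets of a finite group. Green~\cite{green} found it for abelian groups, and it was later extended to all groups:

\begin{theorem}[Kr\'al', Serra and Vena~\cite{ksv}, Theorem 2]\label{thm:ksv}
Fix $m\ge3$ and let $A_1,\ldots,A_m$ be subsets of a group $G$ of order $N$. If (\ref{eq:main}) has $o(N^{m-1})$ solutions, then all of them can be destroyed by deleting $o(N)$ elements from each set.
\end{theorem}

We study the quantitative form of this statement. Call the sets \emph{$\eps$-far} if (\ref{eq:main}) keeps a solution whenever fewer than $\eps N$ elements are deleted from each of them. Let $\delta(G,\eps)N^{m-1}$ be the least possible number of solutions for $\eps$-far sets. Throughout, $m\ge3$ is fixed, $0<\eps\le1/(2m)$, logarithms are natural, and
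$$k=\log(1/\eps).$$
The letters $C$ and $c$ denote positive constants that depend only on $m$ and may change from line to line. Replacing $A_m$ with $A_mg^{-1}$, we may assume that $g=1$.

For general groups, Fox's proof of the graph Removal Lemma~\cite{fox} bounds $1/\delta(G,\eps)$ by a tower of twos of height $Ck$. In the other direction, Behrend's construction~\cite{behrend} gives $\delta(G,\eps)\le\eps^{c\log(1/\eps)}$ in cyclic groups of large prime order. For $\F_p^n$ with $p$ fixed, the bound is polynomial, by results of Fox and Lov\'asz~\cite{fl} and of Fox, Lov\'asz and Sauermann~\cite{fls}. In powers of a fixed non-abelian group, Sawin~\cite{sawin} obtained an exponential saving for the related problem in which the solutions form a matching.

The other available tool is quasirandomness. Let $D(G)$ be the least degree of a non-trivial irreducible character of $G$. By a theorem of Gowers~\cite{gowers} (see also~\cite{bnp}), if the densities of three sets have product $\alpha$, then the number of solutions of $x_1x_2x_3=g$ differs from $\alpha N^2$ by at most $(\alpha/D(G))^{1/2}N^2$. Fixing $x_4,\ldots,x_m$, we see that
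\begin{equation}\label{eq:gowers}
\begin{gathered}
\text{if $D(G)\ge4\eps^{-3}$ and $|A_i|\ge\eps N$ for all $i$,}\\
\text{then (\ref{eq:main}) has at least $\eps^mN^{m-1}/2$ solutions.}
\end{gathered}
\end{equation}
A simple group $S$ of Lie type of rank $r$ in characteristic $p$ satisfies
\begin{equation}\label{eq:ls}
cr^2\log p\le\log|S|\le Cr\log D(S)
\end{equation}
by the order formulas and the bounds of Landazuri and Seitz~\cite{ls}. Together with the trivial estimate $\delta(G,\eps)\ge N^{1-m}$, this gives $\delta\ge\exp(-Ck^2)$ for a single group of Lie type. For alternating groups the same argument only gives $\delta\ge\exp(-Ck\eps^{-3})$, and for a product with one small factor it gives nothing. Our first result covers all products.

\begin{theorem}\label{thm:prod}
If $G$ is a direct product of non-abelian finite simple groups, then
$$\delta(G,\eps)\ge\eps^{C\log(1/\eps)}.$$
Moreover,
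\begin{enumerate}
\item if all factors are alternating, then $\delta(G,\eps)\ge\eps^{C\log\log(1/\eps)}$;
\item if all factors are of Lie type in characteristic $p$, then $\delta(G,\eps)\ge\eps^{C\log p}$.
\end{enumerate}
\end{theorem}

The constant depends neither on the number of factors nor on their orders. For symmetric and alternating groups, the method gives the correct exponent in the whole range of parameters:

\begin{theorem}\label{thm:sym}
Let $n\ge5$ and let $G$ be $\Sym(n)$ or $\Alt(n)$. Then
$$c\,\psi\le\log\frac1{\delta(G,\eps)}\le C\,\psi,\qquad\text{where}\quad\psi=\frac{\min\{k,n\}\log n}{\log(2+n/k)}.$$
\end{theorem}

Thus the Removal Lemma for $\Sym(n)$ is polynomial for $\eps\ge\exp(-n^{0.99})$, but not for $\eps=e^{-n}$. We record two consequences. The first gives a family of groups whose optimal bound is super-polynomial and is known up to a constant factor in the exponent. The second, compared with Behrend's example, shows that the abelian simple groups have the worst Removal Lemma among all finite simple groups.

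\begin{corollary}\label{cor:simple}
The following statements hold.
\begin{enumerate}
\item $\inf_{n\ge5}\delta(\Sym(n),\eps)=\eps^{\Theta(\log\log(1/\eps))}$, and the same is true for $\Alt(n)$.
\item Every non-abelian finite simple group $S$ satisfies $\delta(S,\eps)\ge\exp(-Ck^{3/2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Considering the cases $n\le k^2$ and $n>k^2$ separately, we get $\psi\le Ck\log k$. For $n=\max\{5,\lceil k\rceil\}$ we have $\psi\ge ck\log k$. This proves the first statement, and the second one for alternating groups. The finitely many sporadic groups only affect the constant.

Let $S$ be of Lie type. Since $\eps$-far sets have at least $\eps|S|$ elements each, we may assume by (\ref{eq:gowers}) that $\log D(S)\le Ck$. Then (\ref{eq:ls}) gives $\log|S|\le Crk$ and $r\log p\le Ck$. The trivial estimate and Theorem~\ref{thm:prod} now yield
$$\log(1/\delta(S,\eps))\le Ck\min\{r,\log p\}\le Ck^{3/2}.\qedhere$$
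\end{proof}

Theorem~\ref{thm:prod} and the second part of Corollary~\ref{cor:simple} rely on the classification of finite simple groups.

\section{Solutions along an elementary abelian subgroup}\label{sec:local}

As in~\cite{ksv}, we represent a solution of (\ref{eq:main}) by cycles $(g_1,\ldots,g_m)\in G^m$ with $x_i=g_i^{-1}g_{i+1}$, indices being taken modulo $m$. We multiply each vertex of such a cycle by its own random element of an elementary abelian subgroup $H$, which need not be normal, and ask how likely it is that the new cycle again represents a solution. In this section we show, for every finite group, that this is likely when the sets are $\eps$-far. In Section~\ref{sec:prod} we show that it is unlikely when there are few solutions.

We start with the dimension count from the cap set problem~\cite{clp,eg}. A function $\F_p^d\to\F_p$ has \emph{low degree} if it is given by a polynomial of degree at most $\frac35(p-1)d$. This notion is invariant under affine changes of coordinates.

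\begin{lemma}\label{lem:dim}
Let $X\subseteq\F_p^d$. For all but at most $e^{-d/50}p^d$ points $x\in X$, there is a function of low degree that is non-zero at $x$ and vanishes outside $X$.
\end{lemma}

\begin{proof}
The monomials with all exponents in $\{0,\ldots,p-1\}$ form a basis of the space of functions. By Hoeffding's inequality, at most $e^{-d/50}p^d$ of them have degree greater than $\frac35(p-1)d$. Hence the functions of low degree that vanish outside $X$ form a space of dimension at least $|X|-e^{-d/50}p^d$. The union of their supports has at least this many points.
\end{proof}

The next lemma strengthens the polynomial Removal Lemma of~\cite{fl,fls}, apart from the value of the exponent. The use of a random subspace comes from~\cite{fl}. The additional feature is that the elements deleted from a set depend on that set alone. We need this because each edge of a cycle sees only its own two vertices.

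\begin{lemma}\label{lem:core}
Let $H$ be a finite vector space over $\F_p$ and let $0<\eta\le1/2$. One can assign to every $X\subseteq H$ a subset $X^*\subseteq X$ so that:
\begin{enumerate}
\item $|X\setminus X^*|\le\eta|H|$, and $(X+h)^*=X^*+h$ for all $h\in H$;
\item if $u_1+\cdots+u_m=0$ has a solution with $u_i\in X_i^*$, then it has at least $(\eta/p)^{C\log p}|H|^{m-1}$ solutions with $u_i\in X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=\lceil50\log(12mp/\eta)\rceil$ and $\theta=p^{-2d}/8$. We first define an operation $X\mapsto X^\circ\subseteq X$ that commutes with translations, satisfies $|X\setminus X^\circ|\le\eta|H|/m$, and has the following property:
\begin{equation}\label{eq:three}
\begin{gathered}
\text{if $u_i\in X_i^\circ$ for $i=1,2,3$, then at least $\theta|H|^2$ triples}\\
\text{in $X_1\times X_2\times X_3$ have sum $u_1+u_2+u_3$.}
\end{gathered}
\end{equation}
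If $\dim H<d$, then $\theta|H|^2<1$ and we can take $X^\circ=X$. So assume that $\dim H\ge d$.

Choose a uniformly random $d$-dimensional subspace $U$ of $H$. Let $R\subseteq U$ contain $0$, and contain every other vector of $U$ independently with probability $1/(3p)$. A point $u\in X$ \emph{succeeds} if some function of low degree on $U$ is non-zero at $0$ and vanishes outside $R\cap(X-u)$. Let $X^\circ$ consist of the points of $X$ that succeed with probability at least $3/4$. This operation commutes with translations.

To bound $|X\setminus X^\circ|$, let $W\subseteq H$ contain each vector independently with probability $1/(3p)$. Given $U$ and the event $u\in W$, the set $(W-u)\cap U$ is distributed as $R$. Applying Lemma~\ref{lem:dim} to $X\cap W$ in every coset of $U$ and taking expectations, we obtain
$$\frac1{3p}\sum_{u\in X}\Pr(u\text{ does not succeed})\le e^{-d/50}|H|.$$
Therefore $|X\setminus X^\circ|\le12pe^{-d/50}|H|\le\eta|H|/m$.

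We now prove (\ref{eq:three}). We use the same subspace $U$ for $u_1,u_2,u_3$, and three coupled copies $R_1,R_2,R_3$ of $R$. A given one-dimensional subspace of $U$ contains a non-zero vector of $R$ with probability less than $1/3$. Treating these subspaces independently, we can therefore choose the coupling so that none of them contains non-zero vectors from two different sets $R_i$.

With probability at least $1/4$ all three points succeed, say with functions $P_1,P_2,P_3$. The function $P_1(v)P_2(w)P_3(-v-w)$ on $U^2$ has degree less than $2(p-1)d$, so its values sum to zero. It is non-zero at $(0,0)$, and hence also at some other pair $(v,w)$. For this pair,
\begin{equation}\label{eq:pair}
u_1+v\in X_1,\qquad u_2+w\in X_2,\qquad u_3-v-w\in X_3.
\end{equation}
Moreover, $v\in R_1$, $w\in R_2$, $-v-w\in R_3$, and at least two of these vectors are non-zero. By the choice of the coupling, $v$ and $w$ are linearly independent.

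Let $\sigma$ be the proportion of linearly independent pairs in $H^2$ that satisfy (\ref{eq:pair}). All such pairs are equally likely to lie in $U^2$, so the expected number of them in $U^2$ is at most $\sigma p^{2d}$. Thus $\sigma\ge p^{-2d}/4$. At least half of all pairs in $H^2$ are linearly independent, and (\ref{eq:three}) follows.

Finally, put $X^{(0)}=X$, $X^{(j+1)}=(X^{(j)})^\circ$ and $X^*=X^{(m-2)}$. The first assertion of the lemma is clear. We claim that if $l\ge3$ and $u_i\in X_i^{(l-2)}$ for $i\le l$, then at least $\theta^{l-2}|H|^{l-1}$ tuples in $X_1\times\cdots\times X_l$ have sum $u_1+\cdots+u_l$. The case $l=3$ is (\ref{eq:three}). For $l>3$, property (\ref{eq:three}) gives at least $\theta|H|^2$ triples with $u_i'\in X_i^{(l-3)}$ and the same sum as $u_1,u_2,u_3$. In these triples, $u_1'$ takes at least $\theta|H|$ values. For each of them, apply the induction hypothesis to $u_2',u_3',u_4,\ldots,u_l$. This proves the claim, and $\theta^{m-2}\ge(\eta/p)^{C\log p}$.
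\end{proof}

We now pass to an arbitrary finite group. The deletion process in the following proof is adapted from~\cite{fl}.

\begin{lemma}\label{lem:local}
There is a constant $C_0=C_0(m)\ge2$ with the following property. For every finite group $G$ there is a set $\T\subseteq G^m$ of density $\beta$, with $N^{1-m}\le\beta\le\delta(G,\eps)$, that is invariant under simultaneous left multiplication of all coordinates and satisfies the following. Put
$$L=\log(e/\beta),\qquad t_p=C_0\log p\cdot\log(pL/\eps).$$
If $H$ is an elementary abelian $p$-subgroup of $G$, and $(g_1,\ldots,g_m)\in\T$ and $h_1,\ldots,h_m\in H$ are independent and uniformly random, then
$$\Pr\big((h_1g_1,\ldots,h_mg_m)\in\T\big)\ge2e^{-t_p}.$$
\end{lemma}

\begin{proof}
Start with $\eps$-far sets that have $\delta(G,\eps)N^{m-1}$ solutions. We delete elements one at a time. At each stage, let $\beta N^{m-1}$ be the current number of solutions, and put $L=\log(e/\beta)$ and $K=2L^2/\eps$. If some $a\in A_i$ occurs as $x_i$ in more than a fraction $K/N$ of the solutions, delete it from $A_i$. In such a step $K/N<1\le L$, and the new value $L'$, which may be infinite, exceeds $L+K/N$. Hence
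$$\frac1L-\frac1{L'}>\frac{K/N}{L(L+K/N)}\ge\frac1{\eps N}.$$
Since $1/L\le1$ at the start, there are fewer than $\eps N$ steps. So a solution remains when the process stops. From now on, $A_i$, $\beta$, $L$ and $K$ refer to the final stage.

Let $\T$ consist of the tuples with $g_i^{-1}g_{i+1}\in A_i$ for all $i$. Each solution corresponds to $N$ tuples, so $\T$ has density $\beta$. It has the required invariance. By the stopping rule, for a random element of $\T$, the pair $(g_i,g_{i+1})$ takes any given value with probability at most $K/N^2$.

Regard $H$ as a vector space and apply Lemma~\ref{lem:core} with $\eta=1/(2mK)$. For $y,z\in G$, put
$$X_i(y,z)=\{u\in H: y^{-1}uz\in A_i\}.$$
Call $(y,z)$ \emph{$i$-bad} if the zero vector lies in $X_i(y,z)\setminus X_i(y,z)^*$. Since $X_i(y,hz)=X_i(y,z)-h$, the pair $(y,hz)$ is $i$-bad exactly when $h\in X_i(y,z)\setminus X_i(y,z)^*$. Thus there are at most $\eta N^2$ pairs that are $i$-bad. With probability at least $1-mK\eta=1/2$, no pair $(g_i,g_{i+1})$ is $i$-bad, that is, $0\in X_i(g_i,g_{i+1})^*$ for all $i$.

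Fix such a tuple. The vectors $u_i=h_{i+1}-h_i$ form a uniformly random solution of $u_1+\cdots+u_m=0$ in $H$. The tuple $(h_1g_1,\ldots,h_mg_m)$ lies in $\T$ exactly when $u_i\in X_i(g_i,g_{i+1})$ for all $i$. By Lemma~\ref{lem:core}, this has probability at least $(\eta/p)^{C\log p}$. As $\eta=\eps/(4mL^2)$, this is at least $4e^{-t_p}$ for a suitable $C_0$.
\end{proof}

\section{Removal Lemma for products of simple groups}\label{sec:prod}

We use three known estimates for characters. All characters below are complex and irreducible.

\begin{lemma}\label{lem:known}
The following hold with absolute constants $C,c>0$.
\begin{enumerate}
\item[(a)] \emph{(Liebeck and Shalev~\cite{lish1,lish2})} Every non-abelian finite simple group satisfies $\sum_\chi\chi(1)^{-2}\le C$.
\item[(b)] \emph{(M\"uller and Schlage-Puchta~\cite{msp}; see~\cite[Theorem 1.1]{ott} for the optimal constant)} If $n$ is large, $f\ge1$, and $h\in\Sym(n)$ has at most $f$ fixed points, then every character of $\Sym(n)$ satisfies
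$$|\chi(h)|/\chi(1)\le\chi(1)^{-c\log(n/f)/\log n}.$$
\item[(c)] \emph{(Larsen and Tiep~\cite[Theorem A]{lt})} If $S$ is a simple group of Lie type and $h\in S$ has conjugacy class $h^S$, then every character of $S$ satisfies
$$|\chi(h)|/\chi(1)\le\chi(1)^{-c\log|h^S|/\log|S|}.$$
\end{enumerate}
\end{lemma}

Norms of functions on a group are taken with respect to the uniform probability measure. We write $F_\chi$ for the component of $F$ in the $\chi$-isotypic subspace of the left regular representation. The following lemma is proved by Bonami's tensorization argument~\cite{bonami}.

\begin{lemma}\label{lem:hyper}
There is an absolute constant $b$ such that, if $\Gamma$ is a direct product of non-abelian finite simple groups, $F$ is the indicator function of a subset of $\Gamma$ of density $\beta$, and $M\ge1$, then
$$\sum_{\chi(1)\le M}\|F_\chi\|_2^2\le M^{2b}\beta^{3/2}.$$
\end{lemma}

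\begin{proof}
Non-trivial characters of a non-abelian simple group have degree at least $2$. By Lemma~\ref{lem:known}(a), we can therefore choose $b>0$ so that $\sum_{\chi\ne1}\chi(1)^{2-2b}\le1/16$ in every such group. Define $Tf=\sum_\chi\chi(1)^{-b}f_\chi$. This operator is self-adjoint and preserves real functions. We claim that $\|Tf\|_4\le\|f\|_2$ for real $f$.

Suppose first that $\Gamma$ is simple. Let $\mu$ be the mean of $f$, and put $y=\|f-\mu\|_2$ and $u=Tf-\mu$. We have $\|f_\chi\|_\infty\le\chi(1)\|f_\chi\|_2$, so the Cauchy--Schwarz inequality gives $\|u\|_\infty\le y/4$. As $u$ has mean zero,
$$\|Tf\|_4^4\le\mu^4+\tfrac38\mu^2y^2+\tfrac1{16}|\mu|y^3+\tfrac1{256}y^4\le(\mu^2+y^2)^2=\|f\|_2^4.$$
On a product $\Gamma_1\times\Gamma_2$ we have $T=T_1\otimes T_2$. If the claim holds for both factors, then Minkowski's inequality gives
$$\|Tf\|_4\le\big\|\|T_2f\|_{L^2(\Gamma_1)}\big\|_{L^4(\Gamma_2)}\le\big\|\|T_2f\|_{L^4(\Gamma_2)}\big\|_{L^2(\Gamma_1)}\le\|f\|_2.$$
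This proves the claim. By duality $\|TF\|_2^2\le\|F\|_{4/3}^2=\beta^{3/2}$, and the lemma follows.
\end{proof}

For a subgroup $H$ of $G$ and a character $\chi$ of $G$, put
$$\lambda_H(\chi)=\frac1{|H|}\sum_{h\in H}\frac{\chi(h)}{\chi(1)}.$$
This is the relative dimension of the space of $H$-fixed vectors, so it lies in $[0,1]$. We call $H$ \emph{$(\gamma,t)$-expanding} if
$$\lambda_H(\chi)\le\max\{\chi(1)^{-\gamma},e^{-t}\}\qquad\text{for all }\chi.$$
Both $\lambda_H(\chi)$ and $\chi(1)$ are multiplicative in direct products. Hence a product of $(\gamma,t)$-expanding subgroups of the factors is $(\gamma,t)$-expanding.

\begin{lemma}\label{lem:crit}
Let $G$ be a direct product of non-abelian finite simple groups, and let $L$ and $t_p$ be given by Lemma~\ref{lem:local}. If $G$ has a $(\gamma,t_p)$-expanding elementary abelian $p$-subgroup $H$, where $0<\gamma\le1$, then $L\le Ct_p/\gamma$.
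\end{lemma}

\begin{proof}
Put $t=t_p$. Let $F$ be the indicator function of $\T$, and let $\Pi$ be the orthogonal projection on $L^2(G^m)$ that averages over left multiplication by $H^m$. It preserves the isotypic subspaces, so Lemma~\ref{lem:local} says that
\begin{equation}\label{eq:stay}
2e^{-t}\beta\le\langle F,\Pi F\rangle=\sum_\chi\|\Pi F_\chi\|_2^2,
\end{equation}
where $\chi=\chi_1\otimes\cdots\otimes\chi_m$ runs over the characters of $G^m$.

Suppose that $\chi_i(1)>e^{t/\gamma}$ for some $i$. For $y\in G$, let $\Pi_y$ be the projection that averages over $yHy^{-1}$ in the $i$-th coordinate only. Since $\Pi$ averages over a larger group than $\Pi_1$, we have $\|\Pi F_\chi\|_2^2\le\langle F_\chi,\Pi_1F_\chi\rangle$. Like $F$, the function $F_\chi$ is invariant under simultaneous left multiplication by $y$, and this multiplication conjugates $\Pi_1$ to $\Pi_y$. So $\langle F_\chi,\Pi_yF_\chi\rangle$ does not depend on $y$. By Schur's lemma, the average of the operators $\Pi_y$ acts on the $\chi$-isotypic subspace as the scalar $\lambda_H(\chi_i)$. Therefore
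$$\|\Pi F_\chi\|_2^2\le\lambda_H(\chi_i)\|F_\chi\|_2^2\le e^{-t}\|F_\chi\|_2^2.$$
These characters contribute at most $e^{-t}\beta$ to (\ref{eq:stay}).

All other characters have degree at most $e^{mt/\gamma}$. By Lemma~\ref{lem:hyper}, applied to $G^m$, they contribute at most $e^{2bmt/\gamma}\beta^{3/2}$. Thus $\beta^{1/2}\ge e^{-t-2bmt/\gamma}$, as required.
\end{proof}

It remains to find expanding subgroups in the simple groups themselves.

\begin{lemma}\label{lem:sub}
There is an absolute constant $c>0$ such that the following hold for every non-abelian finite simple group $S$ and every $t\ge2$.
\begin{enumerate}
\item[(a)] If $S=\Alt(n)$, then $S$ has a $(\gamma,t)$-expanding elementary abelian $2$-subgroup with $\gamma=c\log(2+n/t)/\log n$.
\item[(b)] If $S$ is of Lie type in characteristic $p$, then $S$ has a $(c,t)$-expanding elementary abelian $p$-subgroup.
\item[(c)] If $S$ is not alternating, then $S$ has a $(c/\log D(S),t)$-expanding elementary abelian $2$-subgroup.
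\end{enumerate}
\end{lemma}

\begin{proof}
We only need to consider non-trivial characters $\chi$. These are faithful, so $\lambda_H(\chi)<1$ for every subgroup $H$ of prime order. By decreasing $c$, we may therefore ignore any finite set of groups, including the sporadic ones. In particular, we may assume that $D(S)$ is large. We repeatedly use that
\begin{equation}\label{eq:sum}
u+v\le\max\{u,v\}^{1/2}\qquad\text{for }0\le u,v\le1/4.
\end{equation}

(a) Let $s_0\ge64$ be a large fixed power of two, and assume that $n$ is large in terms of $s_0$. If $n/(2t)\ge s_0^{3/2}$, let $s$ be the largest power of two with $s^{3/2}\le n/(2t)$. Otherwise, let $s=s_0$. In both cases $s\ge s_0$ and $\log s\ge\frac14\log(2+n/t)$. Put $x=n/s^{3/2}$, so that $x\ge2$.

Choose $\lfloor n/s\rfloor$ disjoint blocks of $s$ points, and let an elementary abelian group of order $s$ act regularly on each block. Let $H\le\Alt(n)$ be the direct product of these groups. A random $h\in H$ is trivial on $B$ of the blocks and has no fixed point in the others, where $B$ is binomial with mean at most $n/s^2\le x/8$. By Chernoff's bound, $\Pr(B\ge x)\le(e/8)^x\le e^{-x}$. If $B<x$, then $h$ has at most $s(x+1)\le2n/\sqrt s\le n/s^{1/3}$ fixed points.

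Let $\tilde\chi$ be a character of $\Sym(n)$ whose restriction contains $\chi$. This restriction is either $\chi$, or the sum of $\chi$ and its conjugate by an odd permutation. Each $h\in H$ commutes with a transposition, so $\chi(h)/\chi(1)=\tilde\chi(h)/\tilde\chi(1)$. Lemma~\ref{lem:known}(b) now gives
$$\lambda_H(\chi)\le\chi(1)^{-c\log s/\log n}+e^{-x}.$$
Since $\chi(1)\ge n-1$, both terms are at most $1/4$ when $s_0$ is large, and (\ref{eq:sum}) applies. In the first case $e^{-x/2}\le e^{-t}$. In the second case $x=n/s_0^{3/2}$ and $\chi(1)\le n^n$, so $e^{-x/2}\le\chi(1)^{-c/\log n}$, while $\log(2+n/t)$ is bounded. This proves (a).

For (b) and (c), let $S$ be of Lie type of rank $r$ in characteristic $p$. Part (c) follows from (b) when $p=2$, so in (c) we assume that $p$ is odd.

Suppose first that $r$ is bounded. The action of $S$ on a non-trivial conjugacy class gives a non-trivial representation. Hence $|h^S|\ge D(S)\ge|S|^c$ for all $h\ne1$, by (\ref{eq:ls}). By Lemma~\ref{lem:known}(c), we get $|\chi(h)|/\chi(1)\le\chi(1)^{-c}$. A root subgroup of $S$ contains an elementary abelian $p$-subgroup $H$ of order at least $|S|^c$. It satisfies $\lambda_H(\chi)\le|S|^{-c}+\chi(1)^{-c}$, and (b) follows from (\ref{eq:sum}). For (c), take $H$ of order two. Then $\lambda_H(\chi)\le1-c$, which suffices because $\chi(1)\le|S|\le D(S)^C$.

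Now let $r$ be large. Then $S$ is the quotient of a classical matrix group of dimension $n$ over $\F_q$ (over $\F_{q^2}$ in the unitary case) by its centre. The centre has order at most $q+1$ and prime to $p$. Put $a=\lfloor n/4\rfloor-1$, which is comparable to $r$. The matrix group contains $\SL_{2a}(q)$, in a Levi subgroup, and $q^{a^2}\ge q^{n^2/20}\ge|S|^{1/20}$. Call $h\in S$ \emph{large} if $|h^S|\ge|S|^{1/100}$. By Lemma~\ref{lem:known}(c), large elements satisfy $|\chi(h)|/\chi(1)\le\chi(1)^{-c}$.

For (b), let $H$ be the image in $S$ of the group of block matrices $\left(\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right)$ in $\SL_{2a}(q)$, where $X$ is any $a\times a$ matrix. It is elementary abelian of order $q^{a^2}$. The orbit of $X$ under $\SL_a(q)\times\SL_a(q)$ is determined by its rank and determinant, so $H$ meets at most $a+q$ conjugacy classes. Hence the proportion of elements of $H$ that are not large is at most $(a+q)|S|^{1/100-1/20}\le|S|^{-1/50}$. Thus $\lambda_H(\chi)\le\chi(1)^{-c}+|S|^{-1/50}$, and (b) follows from (\ref{eq:sum}).

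For (c), let $H$ be the image of the group of diagonal matrices in $\SL_{2a}(q)$ with entries $\pm1$. By Hoeffding's inequality, with probability at least $1-4e^{-a/4}$, a random such matrix has $j$ entries equal to $-1$, where $a/2\le j\le3a/2$. Every $j$-dimensional subspace is the $(-1)$-eigenspace of one of its conjugates, so it then has at least $q^{j(2a-j)}\ge q^{3a^2/4}$ conjugates. Its image in $S$ has at least $q^{3a^2/4}/(q+1)$ conjugates and is large. Thus $\lambda_H(\chi)\le\chi(1)^{-c}+4e^{-a/4}$, and (\ref{eq:sum}) gives $\lambda_H(\chi)\le\max\{\chi(1)^{-c},e^{-cr}\}$. Finally, $\log\chi(1)\le Cr\log D(S)$ by (\ref{eq:ls}), which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
We first discard the very quasirandom factors. Write $G=P\times Q$, where $Q$ is the product of the simple factors $S$ with $D(S)\ge32\eps^{-3}$. Given $\eps$-far sets $A_i$, let $\bar A_i$ consist of those $y\in P$ for which $|A_i\cap yQ|\ge\eps|Q|/2$. The remaining cosets contain at most $\eps N/2$ elements of $A_i$, so the sets $\bar A_i$ are $\eps/2$-far in $P$. By (\ref{eq:gowers}), each of their solutions lifts to at least $\frac12(\eps/2)^m|Q|^{m-1}$ solutions in $G$. Hence
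$$\delta(G,\eps)\ge\tfrac12(\eps/2)^m\,\delta(P,\eps/2).$$
We may therefore assume that $G$ is non-trivial and that $\log D(S)\le Ck$ for every simple factor $S$.

Let $L\ge\log(1/\delta(G,\eps))$ be given by Lemma~\ref{lem:local}, and put $t=t_2$. Then $\max\{k,2\}\le t\le C(k+\log L)$. Considering $n\le t^2$ and $n>t^2$ separately, we see that
\begin{equation}\label{eq:logt}
\frac{\log(2+n/t)}{\log n}\ge\frac c{\log t}\qquad\text{for all }n\ge5.
\end{equation}
By parts (a) and (c) of Lemma~\ref{lem:sub}, every factor has a $(c/t,t)$-expanding elementary abelian $2$-subgroup. So does $G$, and Lemma~\ref{lem:crit} gives
$$L\le Ct^2\le C(k+\log L)^2.$$
If $\log L\ge k$, this inequality bounds $L$ by a constant. Thus $\log L\le Ck$ in any case. It follows that $t\le Ck$ and $L\le Ck^2$, which is the general bound.

If all factors are alternating, then (\ref{eq:logt}) allows us to take $\gamma=c/\log t$, and we get $L\le Ct\log t\le Ck\log k$.

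If all factors are of Lie type in characteristic $p$, then $\log p\le Ck$ by (\ref{eq:ls}), and so $t_p\le Ck\log p$. Lemmas~\ref{lem:sub}(b) and~\ref{lem:crit} give $L\le Ck\log p$.
\end{proof}

\section{Sharp bounds for symmetric groups}\label{sec:sym}

The upper bound in Theorem~\ref{thm:sym} follows from the lemmas above. The matching examples are built from Young subgroups. For $m=3$ they are a variant of the triple product construction of Cohn and Umans~\cite{cu}, and the convexity argument that we use for general $m$ goes back to Behrend~\cite{behrend}.

Let $\Omega=\{1,\ldots,\ell\}^2$. For $i=1,\ldots,m$, define $v_i\in\mathbb R^\Omega$ by $v_i(a,b)=a+ib$. Let $Y_i$ be the stabilizer of $v_i$ in $\Alt(\Omega)$. Any two of the functions $v_i$ together separate the points of $\Omega$, so only the identity fixes both of them.

\begin{lemma}\label{lem:young}
If $y_i\in Y_i$ and $y_1y_2\cdots y_m=1$, then $y_1=\cdots=y_m=1$.
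\end{lemma}

\begin{proof}
Put $w_i=y_1\cdots y_iv_i=y_1\cdots y_{i-1}v_i$, so that $w_1=v_1$ and $w_m=v_m$. The difference $\Delta=v_{i+1}-v_i$ does not depend on $i$. The $m-1$ vectors $w_{i+1}-w_i=y_1\cdots y_i\Delta$ have the same Euclidean length as $\Delta$, and their sum is $(m-1)\Delta$. By the equality case of the triangle inequality, all of them equal $\Delta$. Hence $w_i=v_i$ for all $i$. For $i<m$, the permutation $y_1\cdots y_i$ then fixes both $v_i$ and $v_{i+1}$, so it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We begin with the upper bound for $G=\Alt(n)$. Let $L$ and $t=t_2$ be given by Lemma~\ref{lem:local}. By Lemmas~\ref{lem:crit} and~\ref{lem:sub}(a),
$$L\le\frac{Ct\log n}{\log(2+n/t)}.$$
By (\ref{eq:logt}), the right-hand side is at most $Ct^2$, and we deduce as before that $t\le Ck$. Hence $L\le Ck\log n/\log(2+n/k)$. This is the required bound for $k\le n$. For $k>n$ we use the trivial estimate $\delta(G,\eps)\ge(n!)^{1-m}$.

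Now consider $\eps$-far sets in $\Sym(n)$. The parities of $x_1,\ldots,x_m$ in a solution follow one of $2^{m-1}$ patterns. For one of these patterns, the corresponding parts $A_i'$ of the sets are $2^{1-m}\eps$-far. Choose $z_1,\ldots,z_m\in\Sym(n)$, with $z_{m+1}=z_1$, so that all the sets $z_iA_i'z_{i+1}^{-1}$ lie in $\Alt(n)$. These sets have as many solutions as the sets $A_i'$. Thus
$$\delta(\Sym(n),\eps)\ge2^{1-m}\delta(\Alt(n),2^{2-m}\eps),$$
and the upper bound follows for $\Sym(n)$ as well.

We turn to the lower bound, for either group $G$. Put $\kappa=\min\{k,n\}$ and $w=\log(2+n/k)$. If $|A_1|=\lceil\eps N\rceil$ and $A_2=\cdots=A_m=G$, then the sets are $\eps$-far. So $\delta(G,\eps)\le\eps+1/N$, and $\log(1/\delta(G,\eps))\ge c\kappa$. This suffices if $n$ is bounded or $k\le\sqrt n$. We therefore assume that $n$ is large and $k>\sqrt n$.

Let $\nu=\ell^2\le n$, where $\ell$ will be chosen below, and identify $\Omega$ with $\nu$ of the $n$ points. Let $Z$ be the alternating group on the remaining points. With indices modulo $m$, put
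$$A_i=Y_iY_{i+1}Z\subseteq\Alt(n).$$
Every element of $A_i$ has a unique expression $x_i=y_i^{-1}y_{i+1}'z_i$ with $y_i\in Y_i$, $y'_{i+1}\in Y_{i+1}$ and $z_i\in Z$. The equation $x_1\cdots x_m=1$ is equivalent to
$$z_1\cdots z_m=1\qquad\text{and}\qquad(y_1'y_1^{-1})\cdots(y_m'y_m^{-1})=1.$$
By Lemma~\ref{lem:young}, the second condition means that $y_i'=y_i$ for all $i$. Hence there are exactly $|Z|^{m-1}\prod_i|Y_i|$ solutions. Since $|Y_i||Y_{i+1}|\le\nu!$ and $N\ge\nu!\,|Z|/2$, this number is at most
\begin{equation}\label{eq:few}
2^{m-1}(\nu!)^{-1/2}N^{m-1}.
\end{equation}

In a uniformly random solution, each $x_i$ is uniform in $A_i$. So a solution survives the deletion of fewer than $|A_i|/m$ elements from each $A_i$. The function $v_i$ takes at most $2m\ell$ values, and therefore $|Y_i|\ge\frac12\nu!\,(2m\ell)^{-\nu}$. Using $\nu!\ge(\nu/e)^\nu$, $|Z|\ge(n-\nu)!/2$ and $\binom n\nu\le(en/\nu)^\nu$, we obtain
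$$\frac{|A_i|}{mN}\ge\frac1{8m}\left(\frac{4e^2m^2n}{\nu}\right)^{-\nu}.$$

Let $\nu$ be the largest square not exceeding $c_1\kappa/w$, where $c_1=c_1(m)>0$ is small. The function $\nu\log(4e^2m^2n/\nu)$ is increasing for $\nu\le n$, and $\log(n/\kappa)\le w$. Hence
$$\nu\log\frac{4e^2m^2n}\nu\le\frac{c_1\kappa}w\left(2w+\log\frac{4e^2m^2}{c_1}\right)\le\frac\kappa2$$
when $c_1$ is small enough. As $n$ is large, we also have $\log(8m)\le\kappa/2$. So $|A_i|/(mN)\ge e^{-\kappa}\ge\eps$, and the sets are $\eps$-far. Finally, $\nu\ge c\kappa/w$ and $\nu\ge n^{1/3}$, and (\ref{eq:few}) gives
$$\log(1/\delta(G,\eps))\ge c\nu\log n\ge c\psi.\qedhere$$
\end{proof}

We close with the limits of the method. Lemma~\ref{lem:local} holds in every finite group, but it carries information only when $H$ has rank at least a large multiple of $k$. Cyclic groups have no such subgroups, and we do not narrow the gap between Behrend's example and the tower bound for them. Nor do we claim that the general bound in Theorem~\ref{thm:prod} is sharp. In particular, we do not know whether the factor $\log p$ is needed for groups of Lie type. If it is not, then the first statement of Corollary~\ref{cor:simple} extends to the class of all non-abelian finite simple groups.

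\begin{thebibliography}{99}

\bibitem{bnp} L. Babai, N. Nikolov and L. Pyber, Product growth and mixing in finite groups, Proc.\ 19th ACM--SIAM Symposium on Discrete Algorithms (2008), 248--257.

\bibitem{behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, Proc.\ Nat.\ Acad.\ Sci.\ USA 32 (1946), 331--332.

\bibitem{bonami} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, Ann.\ Inst.\ Fourier 20 (1970), 335--402.

\bibitem{cu} H. Cohn and C. Umans, A group-theoretic approach to fast matrix multiplication, Proc.\ 44th IEEE Symposium on Foundations of Computer Science (2003), 438--449.

\bibitem{clp} E. Croot, V. F. Lev and P. P. Pach, Progression-free sets in $\mathbb Z_4^n$ are exponentially small, Ann.\ of Math.\ 185 (2017), 331--337.

\bibitem{eg} J. S. Ellenberg and D. Gijswijt, On large subsets of $\F_q^n$ with no three-term arithmetic progression, Ann.\ of Math.\ 185 (2017), 339--343.

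\bibitem{fox} J. Fox, A new proof of the graph removal lemma, Ann.\ of Math.\ 174 (2011), 561--579.

\bibitem{fl} J. Fox and L. M. Lov\'asz, A tight bound for Green's arithmetic triangle removal lemma in vector spaces, Adv.\ Math.\ 321 (2017), 287--297.

\bibitem{fls} J. Fox, L. M. Lov\'asz and L. Sauermann, A polynomial bound for the arithmetic $k$-cycle removal lemma in vector spaces, J.\ Combin.\ Theory Ser.\ A 160 (2018), 186--201.

\bibitem{gowers} W. T. Gowers, Quasirandom groups, Combin.\ Probab.\ Comput.\ 17 (2008), 363--387.

\bibitem{green} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, Geom.\ Funct.\ Anal.\ 15 (2005), 340--376.

\bibitem{ksv} D. Kr\'al', O. Serra and L. Vena, A combinatorial proof of the Removal Lemma for groups, J.\ Combin.\ Theory Ser.\ A 116 (2009), 971--978.

\bibitem{ls} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J.\ Algebra 32 (1974), 418--443.

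\bibitem{lt} M. Larsen and P. H. Tiep, Uniform character bounds for finite classical groups, Ann.\ of Math.\ 200 (2024), 1--70.

\bibitem{lish1} M. W. Liebeck and A. Shalev, Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks, J.\ Algebra 276 (2004), 552--601.

\bibitem{lish2} M. W. Liebeck and A. Shalev, Fuchsian groups, finite simple groups and representation varieties, Invent.\ Math.\ 159 (2005), 317--367.

\bibitem{msp} T. W. M\"uller and J.-C. Schlage-Puchta, Character theory of symmetric groups, subgroup growth of Fuchsian groups, and random walks, Adv.\ Math.\ 213 (2007), 919--982.

\bibitem{ott} S. Olesker-Taylor, L. Teyssier and P. Th\'evenin, Sharp character bounds and cutoff for symmetric groups, arXiv:2503.12735.

\bibitem{sawin} W. Sawin, Bounds for matchings in nonabelian groups, Electron.\ J.\ Combin.\ 25 (2018); arXiv:1702.00905.

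\end{thebibliography}

\end{document}
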